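\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Lb}{\bar L}
\newcommand{\Dt}{\tilde D}

\begin{document}
\title{The limit law for the duration of a supercritical $SIR$ epidemic on a configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lashari, Serafimovi\'c and Trapman found the leading order, a multiple of $\log n$, of the duration of a major $SIR$ outbreak on a configuration model with $n$ vertices. They asked whether, and under which conditions, the centred duration converges in distribution.

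We determine the distribution function of the duration, up to a uniformly vanishing error, for a general infectious period. If the degrees have finite variance, no further hypothesis is needed. If the variance is infinite we need two mild hypotheses, and we show that neither can be dropped.

As an application we give necessary and sufficient conditions for convergence with the proposed centring, when the degree distribution converges fast enough. The limit is a randomly shifted Gumbel law.
\end{abstract}

\section{Introduction}

A major outbreak in a large population starts like a supercritical branching process, follows an almost deterministic curve, and ends like a subcritical branching process. For the Markov $SIR$ epidemic in a uniformly mixing population, Barbour \cite{Bar} turned this description into a limit law for the duration. We do the same for an epidemic with a general infectious period on a random graph with given degrees.

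The closest earlier work is that of Lashari, Serafimovi\'c and Trapman \cite{LST}. They proved that the time until no infectious vertex has a susceptible neighbour is
\[
\Big(\frac1{\alpha'}+\frac1{|\alpha^*|}+o_P(1)\Big)\log n,
\]
where $\alpha'$ is the initial growth rate and $|\alpha^*|$ is the final decay rate. They also characterised the infectious periods for which the time of the last recovery has the same asymptotics. In \cite[Remark 2.4]{LST} they suggested that the difference between the duration and its leading term might converge in distribution, and left open which extra conditions this would require.

Parts of such a result are known. Windridge \cite{Win} proved a Gumbel law for the subcritical branching process that should describe the end of the Markov epidemic, leaving the coupling with the epidemic for future work. The deterministic curve of Volz \cite{Volz} was justified by Janson, Luczak and Windridge \cite{JLW} in the Markov case. For bounded degrees it was justified by Barbour and Reinert \cite{BR}, who also found its random time shift. In first passage percolation, limit laws for typical distances are known under a uniform $x\log x$ condition \cite{BHH17} and for power law degrees \cite{BHH10}. The analogue of the duration is the flooding time, for which \cite{ADL,AL,MS} give the leading order.

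Our main result, Theorem \ref{main}, approximates the whole distribution of the duration. It requires no $x\log x$ condition, no tail condition on the infectious period, and no Malthusian parameter for the final phase. Theorem \ref{laws} extracts limit laws from it, and Theorem \ref{sharp} answers the question of \cite{LST}. We also remove the technical assumption (A4) from the results of that paper.

We follow \cite{LST} in cutting the epidemic at the moment when a fixed fraction has been infected. The use of rates that depend on $n$ goes back to \cite{BHH17}. The treatment of the initial phase uses Nerman's martingale \cite{Ner}, and is modelled on the Seneta--Heyde theorem \cite{Hey} and on Grey's theorem for infinite mean \cite{Grey}. For the final phase we adapt the product martingales of branching process theory (see \cite{Hey,ABM}) to the epidemic itself.

\subsection{Outline of paper}

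Section \ref{sec:results} contains the model and the results, and Section \ref{sec:ex} gives examples. In Section \ref{sec:graph} we construct the epidemic and derive the epidemic curve. Section \ref{sec:heur} explains the ideas of the proofs. The initial and final phases are treated in Sections \ref{sec:init} and \ref{sec:final}.

\section{Definitions, notation and main results}\label{sec:results}

\subsection{Basic notation}

Limits are for $n\to\infty$ unless stated otherwise, and w.h.p.\ means with probability tending to $1$. The symbols $O_P$ and $o_P$ have their usual meaning. The letters $c,C$ denote constants that do not depend on $n$ and may change from line to line; they are positive in estimates. We write $A\asymp B$ if $cB\le A\le CB$. The variable $\Gamma$ is standard Gumbel, $\PP(\Gamma\le x)=\exp(-e^{-x})$, and is independent of everything else.

\subsection{The random graph and assumptions on the degrees}

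The $n$ vertices have degrees $d_v\ge1$, and their half-edges are paired uniformly at random. Let $p^{(n)}_k$ be the fraction of vertices of degree $k$, and put
\[
\ell=\sum_vd_v,\qquad \ell_2=\sum_vd_v^2,\qquad \eta_n=\sqrt{\ell_2}/\ell .
\]
We always assume (A1)--(A3) of \cite{LST}. That is, for some random variable $D$,
\[
p^{(n)}_k\to p_k=\PP(D=k),\qquad \ell/n\to\EE[D]<\infty,\qquad \ell_2/n\to\EE[D^2]\le\infty .
\]
Let $\Dt$ and $\Dt_n$ have the size-biased versions of the laws $(p_k)$ and $(p_k^{(n)})$. The assumptions imply that $\max_vd_v=o(n)$ and $\eta_n\to0$. If $\EE[D^2]<\infty$, then $(\Dt_n)$ is uniformly integrable and $\max_vd_v=o(\sqrt n)$.

\subsection{The $SIR$ epidemic}

At time $0$ a uniformly chosen vertex $v_0$ is infected. An infected vertex stays infectious for an independent time distributed as $L$. During that time it transmits along each of its edges at rate $\beta$. As in the construction of \cite[Section 4.1]{LST}, every edge of the multigraph transmits separately.

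A \emph{major outbreak} is the event $\M$ that more than $\log n$ vertices are infected. The \emph{strong extinction time} $T^*$ is the time of the last recovery. The \emph{weak extinction time} $T^\dagger$ is the first time at which no infectious vertex has a susceptible neighbour. We write $T$ for either one, and put $\iota=1$ for $T^*$ and $\iota=0$ for $T^\dagger$. In statements about $T^*$ we take $L<\infty$ a.s., since otherwise $T^*=\infty$ w.h.p.\ on $\M$.

Define $\Lb(t)=\PP(L>t)$ and
\begin{gather*}
g(t)=\beta e^{-\beta t}\Lb(t),\qquad F(t)=\int_0^tg(s)\,ds,\qquad \hat g(a)=\int_0^\infty e^{-as}g(s)\,ds,\\
\psi=F(\infty),\qquad G(x)=\EE[x^{\Dt-1}],\qquad f(x)=1-G(1-x).
\end{gather*}
We assume that $R_0=\psi\,\EE[\Dt-1]>1$. Let $Q$ be the root in $[0,1)$ of $Q=1-\psi+\psi G(Q)$. As is implicit in \cite{LST}, we assume that $Q>0$. This excludes only the case in which $L=\infty$ a.s.\ and $p_1=0$. Put
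\[
\kappa=G(Q)/Q\le1,\qquad m=G'(Q),\qquad \rho=\sup\{a:m\hat g(-a)<1\}.
\]
Convexity of $G$ gives $m\psi<1$, so $0<\rho<\infty$. The number $\rho$ is the $|\alpha^*|$ of \cite{LST}. The rate $\alpha'$ solves $\EE[\Dt-1]\hat g(\alpha')=1$, with $\alpha'=\infty$ if $\EE[D^2]=\infty$. We define $G_n,f_n,Q_n,\kappa_n,m_n,\rho_n,\alpha'_n$ in the same way from $\Dt_n$.

\subsection{The main results}

Each phase of the epidemic contributes one object to the statement.

\emph{The initial phase.} If $\EE[D^2]<\infty$, fix $x_0$ with $\psi\,\EE[\Dt-1;\Dt\le x_0]>1$. For large $n$ and $x\ge x_0$ define $\alpha_n(x)>0$ and $a_n$ by
\begin{equation}\label{an}
\EE[\Dt_n-1;\Dt_n\le x]\;\hat g(\alpha_n(x))=1,\qquad a_n=2\int_{x_0}^{\sqrt n}\frac{dx}{x\,\alpha_n(x)} .
\end{equation}

\emph{The intermediate phase.} The \emph{epidemic curve} is the nondecreasing solution $y:\mathbb R\to[0,1]$ of
\begin{equation}\label{curve}
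y(t)=\int_0^\infty g(s)f(y(t-s))\,ds,\qquad y(0)=(1-Q)/2 .
\end{equation}
It exists and is unique by Lemma \ref{lln}. We write $\theta=1-y$.

\emph{The final phase.} Consider the branching process in which each half-edge leads to a susceptible of degree $k$ with probability
\[
\pi_k=\PP(\Dt_n=k)\,Q_n^{k-2},
\]
and otherwise to nobody. Note that $\sum_k\pi_k=\kappa_n$ and $\sum_k(k-1)\pi_k=m_n$. Let $\xi_n(t)$ be the probability that the outbreak caused by one contact at time $0$ is not extinct at time $t$, in the strong or weak sense according to $\iota$. For $t\ge0$ it is determined by
\begin{align}
\xi_n(t)&=\sum_k\pi_k\,\EE\Big[1-\big(1-\iota\ind(L>t)\big)\big(1-\varphi_n(t;L)\big)^{k-1}\Big],\label{xi}\\
\varphi_n(t;l)&=\int_0^{\min(l,t)}\beta e^{-\beta s}\xi_n(t-s)\,ds+\kappa_ne^{-\beta t}\ind(l>t).\notag
\end{align}
Put $\varphi_n(t)=\EE[\varphi_n(t;L)]$. This is the probability that, at time $t$, a given half-edge of a vertex infected at time $0$ either joins an infective to a susceptible or has started an outbreak that is not extinct. With $\xi_n(t)=\varphi_n(t)=\kappa_n$ for $t<0$, both functions are nonincreasing on $\mathbb R$. Finally, let
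\begin{equation}\label{Lambda}
\begin{split}
\Lambda_n(t)=\EE[D]\int_{\mathbb R}\Big\{&\iota\,\Lb(t-r)\big[G(\theta(r))-G(Q)\big]\\
&+Q\,\varphi_n(t-r)\big[G'(\theta(r))-m\big]\Big\}\,dy(r).
\end{split}
\end{equation}

Our only additional hypothesis concerns infinite variance:
\begin{itemize}
\item[(H)] If $\EE[D^2]=\infty$, then $\PP(L=0)=0$ and $\ell_2=o(n^2/\log^2n)$.
\end{itemize}

\begin{theorem}\label{main}
Assume {\rm(H)}. There are numbers $a_n$ and a finite random variable $V$, whose law depends only on $D$, $L$ and $\beta$, such that for $T=T^*$ and for $T=T^\dagger$,
\[
\sup_{t}\Big|\PP(T\le t\mid\M)-\EE\exp\big(-n\Lambda_n(t-a_n-V)\big)\Big|\to0 .
\]
If $\EE[D^2]<\infty$, then $a_n$ is given by \eqref{an}. If $\EE[D^2\log D]<\infty$, then $V=c-(\log W)/\alpha'$, where $W$ is the martingale limit of the initial branching process conditioned on survival.
\end{theorem}

\begin{theorem}\label{laws}
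Assume {\rm(H)} and condition on $\M$.
\begin{enumerate}
\item[(i)] For every $L$, the sequence $T^\dagger-a_n-b_n$ is tight, where $n\Lambda_n(b_n)=1$.
\item[(ii)] Suppose that for some $a>\rho$ we have $\EE[e^{aL}]<\infty$ if $T=T^*$, or $\hat g(-a)<\infty$ if $T=T^\dagger$. Then, for some constant $c$,
\[
T-a_n-\frac{\log n}{\rho_n}\ \overset d\to\ V+\frac\Gamma\rho+c .
\]
\item[(iii)] Suppose that $\Lb(t+s)/\Lb(t)\to e^{-\lambda s}$ as $t\to\infty$ for every $s$, where $0\le\lambda<\rho$. Then Theorem \ref{main} holds for $T^*$ with $\Lambda_n$ replaced by $c\Lb$, for some $c>0$.
\end{enumerate}
\end{theorem}

To centre with the limiting rates, as proposed in \cite{LST}, we need a rate of convergence for the degrees, because errors in the rates are multiplied by $\log n$.

\begin{theorem}\label{sharp}
Suppose that $\EE[D^2]<\infty$ and
\begin{equation}\label{fast}
\sum_kk^2\,|p^{(n)}_k-p_k|=o(1/\log n).
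\end{equation}
Condition on $\M$, and put $c_n=(1/\alpha'+1/\rho)\log n$.
\begin{enumerate}
\item[(i)] $T^*-c_n$ converges in distribution if and only if
\[
\EE[D^2\log D]<\infty\quad\text{and}\quad\EE[e^{\rho L}]<\infty .
\]
Otherwise it is not tight.
\item[(ii)] Let $\EE[D^2\log D]<\infty$. Then $T^\dagger-c_n$ converges in distribution if and only if $m\hat g(-\rho)=1$ and $\int_0^\infty te^{\rho t}g(t)\,dt<\infty$. Otherwise it tends to $-\infty$ in probability.
\end{enumerate}
In both cases the limit has the form $c-(\log W)/\alpha'+\Gamma/\rho$.
\end{theorem}

\begin{remark}
For i.i.d.\ degrees, the condition on $\ell_2$ in (H) holds a.s.\ if $\EE[D^{1+\eps}]<\infty$ for some $\eps>0$. Condition \eqref{fast} holds in probability if $\EE[D^2\log D]<\infty$, as one sees by splitting the sum at $k=n^{1/10}$ and taking expectations. For infinite variance our proof gives the existence of $a_n$, but not a formula for it.
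\end{remark}

The proofs also give the first order limits of \cite{LST} without their assumption (A4) on the largest degrees. This does not require (H).

\begin{corollary}\label{first}
Given $\M$, $T^\dagger/\log n\to1/\alpha'+1/\rho$ in probability. The same holds for $T^*$ if $\EE[e^{aL}]<\infty$ for all $a<\rho$.
\end{corollary}

Let $T'$ be the first time at which fewer than $n\,\EE[\theta(0)^D]$ vertices are susceptible. Let $\F_t$ be the history of the epidemic up to time $t$. Theorem \ref{main} follows from the next two lemmas.

\begin{lemma}\label{initial}
Suppose that $\EE[D^2]<\infty$ or $\PP(L=0)=0$. Then, given $\M$, $T'-a_n\overset d\to V$, with $a_n$ and $V$ as described in Theorem \ref{main}.
\end{lemma}

\begin{lemma}\label{final}
Suppose that $\eta_n\log n\to0$. Then, in probability on $\M$,
\[
\sup_t\big|\PP(T-T'\le t\mid\F_{T'})-e^{-n\Lambda_n(t)}\big|\to0 .
\]
Moreover, $\sup_t|e^{-n\Lambda_n(t+x)}-e^{-n\Lambda_n(t)}|\to0$ as $n\to\infty$ and $x\to0$.
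\end{lemma}

\section{Examples}\label{sec:ex}

The claims below that do not follow directly from Theorem \ref{laws} are proved in Section \ref{sec:exproof}.

\begin{example}[The Markov epidemic]\label{markov}
Let $L$ be exponential with rate $\mu$, and assume (H). Then $\rho=\mu+\beta(1-m)$, and Theorem \ref{laws}(ii) always applies to $T^\dagger$. For $T^*$ there are three regimes. The variable $T^*-a_n-b_n^*$ converges in distribution to $V+\Gamma/\min(\rho,\mu)+c$, where
\[
b^*_n=\begin{cases}(\log n)/\rho_n&\text{if }m>1,\\ (\log n+\log\log n)/\mu&\text{if $m=1$ and \eqref{fast} holds},\\ (\log n)/\mu&\text{if }m<1.\end{cases}
\]
\end{example}

In the next two examples $\EE[D^2]=\infty$, and all assumptions of \cite[Theorem 2.1]{LST} hold. Each violates exactly one part of (H). In both, neither $T^*$ nor $T^\dagger$ is tight around any deterministic sequence.

\begin{example}\label{hub1}
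Let $L$ be uniform on $\{1,2\}$. Let one vertex have degree $\lfloor n/\sqrt{\log n}\rfloor$, and let the squares of the other degrees have sum $O(n^{4/3})$. The infectious period of the hub then affects the final decay rate.
\end{example}

\begin{example}\label{hub2}
Let $L$ be uniform on $\{0,1\}$. Let one vertex have degree $\lfloor ne^{-\sqrt{\log n}}\rfloor$, and let the squares of the other degrees have sum $O(n\log\log n)$. The infectious period of the hub then decides the length of the initial phase.
\end{example}

\section{The epidemic on the graph}\label{sec:graph}

\subsection{Construction of the graph together with the epidemic}

We use a variant of the constructions in \cite{JLW,LST}. Give each vertex $v$ an infectious period $L_v$. Give each half-edge $h$ an exponential clock $\tau_h$ of rate $\beta$ and a label $U_h$ that is uniform on $(0,1)$. All these variables are independent. When $h$ and $v$ occur together, $v$ is the vertex of $h$.

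Put $X_h=\tau_h$ if $\tau_h<L_v$, and $X_h=\infty$ otherwise. Thus $X_h$ has density $g$ on $(0,\infty)$. Let $U_v$ be the smallest label at $v$, except that $U_{v_0}=0$.

If $v$ is infected at time $\sigma_v$, then $h$ \emph{fires} at time $\omega_h=\sigma_v+X_h$. If $h$ is still unpaired at that time, a \emph{contact} takes place: $h$ is paired with its \emph{target}, which is the other unpaired half-edge with the smallest label. The vertex of the target is infected if it is susceptible. Half-edges that are left at the end are paired uniformly.

Let $t_j$ be the time of the $j$th contact and $J(t)$ the number of contacts up to time $t$. Let $N(t)=\ell-2J(t)$, and let $A(t)$ be the number of unpaired half-edges at infectious vertices. Let $Y(t)$ be the label of the latest target, with $Y(t)=0$ for $t<t_1$. Then
\begin{equation}\label{basic}
\begin{split}
\sigma_v\le t&\iff U_v\le Y(t),\\
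h\text{ is unpaired at time }t&\iff U_h>Y(t)\text{ and }\omega_h>t .
\end{split}
\end{equation}
The history $\F_t$ records infections, recoveries, pairings and $Y$. Let $\F^+_t$ also record the $L_v$ and $\tau_h$ of all vertices infected so far. Given $\F_t^+$, the labels of the unpaired half-edges are independent and uniform on $(Y(t),1)$. So targets are chosen uniformly, and the construction has the right law.

\begin{lemma}\label{counts}
Fix $\lambda\in(0,\infty]$.
\begin{enumerate}
\item[(a)] Uniformly in $0\le x'\le x\le1$,
\[
\#\{h:U_h>x,\ U_v\le x',\ X_h<\lambda\}=\ell(1-x)f_n(x')F(\lambda)+O_P(\ell\eta_n).
\]
The same holds without the condition on $X_h$ and the factor $F(\lambda)$.
\item[(b)] W.h.p.\ $Y(\infty)\le1-Q/2$ and $N(\infty)\ge Q^2\ell/4$. Uniformly in $t$, we have $N(t)=\ell(1-Y(t))^2+O_P(\sqrt\ell)$.
\item[(c)] Uniformly in $t$, we have $Y(t+\lambda)\ge F(\lambda)f_n(Y(t))-O_P(\eta_n)$. Also $Y(\infty)=\psi f_n(Y(\infty))+O_P(\eta_n)$.
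\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may ignore the special rule for $v_0$, since $d_{v_0}\le\sqrt{\ell_2}$. The main term is then the mean. Choose a uniform half-edge $h_v$ at each vertex. The count is the average over these choices of $\sum_vd_v\ind\big((U_{h_v},U_v,X_{h_v})\in R\big)$, where $R$ is a box. The summands are independent, and boxes form a Vapnik--Chervonenkis class. Symmetrisation and Dudley's entropy bound show that the expected maximal deviation of this sum is $O(\sqrt{\ell_2})$. Jensen's inequality gives the same bound for the average.

(b) There are independent standard exponential variables $\mathcal E_i$ such that
\begin{equation}\label{expo}
-\log(1-Y(t_j))=\sum_{i\le j}\frac{\mathcal E_i}{\ell-2i+1}.
\end{equation}
Kolmogorov's inequality gives the estimate for $N(t)$ up to the first time that $N(t)<Q^2\ell/4$. We also have $\#\{h:U_h>x\}=\ell(1-x)+O_P(\sqrt\ell)$ uniformly in $x$. So \eqref{basic} and (a) give
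\[
N(t)\ge\ell\,(1-Y(t))\big(1-\psi f_n(Y(t))\big)-O_P(\ell\eta_n).
\]
Up to that first time, therefore, $Y\le\psi f_n(Y)+o_P(1)$, whence $Y\le1-Q+o_P(1)$. It follows that w.h.p.\ this time never comes.

(c) The last display is an equality at $t=\infty$, which gives the second claim. For the first, note that a half-edge with $U_v\le Y(t)$ and $X_h<\lambda$ is paired by time $t+\lambda$. Now use (a) to bound $N(t+\lambda)$ from above.
\end{proof}

\begin{lemma}\label{takeoff}
There are $c,\delta,\lambda>0$ such that, for large $n$ and all $K$, the following holds with probability at least $1-Ce^{-cK}$. For every $j\in[K,\delta\ell]$ with $t_j<\infty$, at least $cj$ half-edges at vertices infected by time $t_j$ are unpaired at that time and satisfy $\omega_h\le t_j+\lambda$.
\end{lemma}

\begin{proof}
Choose $d$ and $\lambda$ with $F(\lambda)\EE[\Dt-1;\Dt\le d]>1$. Count the unpaired half-edges with $X_h\le\lambda$ at infected vertices of degree at most $d$. Each of the first $\delta\ell$ contacts changes the count by a bounded amount. The conditional mean of the change is at least $F(\lambda)\EE[\Dt_n-1;\Dt_n\le d]-1-C\delta$, which is bounded away from $0$ for small $\delta$. Apply Azuma's inequality and sum over $j$.
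\end{proof}

Let $\Z$ be the branching process in which the ancestor has $D$ half-edges, every other individual has $\Dt-1$, and a half-edge $h$ gives birth at age $X_h$. We couple $\Z$ with the epidemic so that, for each $K$, the first $K$ births and the first $K$ contacts agree w.h.p., together with the life histories involved. By Lemma \ref{takeoff}, the events $\M$, $\{J(\infty)\ge\delta\ell\}$ and $\{\Z\text{ survives}\}$ differ by probability $o(1)$. Since $\psi f'(1-Q)<1$, Lemma \ref{counts}(c) gives
\begin{equation}\label{size}
Y(\infty)=1-Q_n+O_P(\eta_n)\qquad\text{on }\M .
\end{equation}
The number of susceptibles is $n\,\EE[x^D]+o_P(n)$ with $x=1-Y(t)$, uniformly in $t$. Hence $\{T'<\infty\}$ also differs from $\M$ by probability $o(1)$, and $Y(T')\to(1-Q)/2$ in probability on $\M$.

\subsection{The epidemic curve}

Define
\[
\vs(x)=\inf\{t:Y(t)\ge x\},\qquad H(x)=\sum_vd_v\ind(U_v\le x).
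\]
Let $\mathcal G_x$ record $v_0$, the labels that are at most $x$, and the $L_v$ and $\tau_h$ of the vertices with $U_v\le x$. It may also contain auxiliary independent variables. The process $\vs(x)$ is predictable for this filtration, and $\sigma_v=\vs(U_v)$ for $v\ne v_0$.

\begin{lemma}\label{approx}
Let $x_*>0$ be a stopping level for $(\mathcal G_x)$ that is independent of all $L_v$ and $\tau_h$, and let $\vs=\vs(x_*)$. On $\{\vs<\infty\}$, uniformly in $t\ge0$,
\[
\Big|Y(\vs+t)-\int_0^tg(s)f_n(Y(\vs+t-s))\,ds\Big|\le C\,\frac{H(x_*)}\ell+O_P(\eta_n)\,e^t ,
\]
where $C$ depends only on $Q$.
\end{lemma}

\begin{proof}
The process $J$ has intensity $\beta A$ with respect to $(\F_t)$. Lemma \ref{counts}(b) and Doob's inequality give, uniformly in $t$,
\begin{equation}\label{YA}
Y(t)=\int_0^t\frac{dJ(u)}{\ell(1-Y(u-))}+O_P(\ell^{-1/2})=\int_0^t\frac{\beta A(u)\,du}{\ell(1-Y(u))}+O_P(\ell^{-1/2}).
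\end{equation}
The vertices with $U_v\le x_*$ contribute to $\int_0^\infty\beta A$ at most $\beta$ times the sum of their clocks, which is $H(x_*)+O_P(\sqrt\ell)$. Let $A'$ be the contribution of the other vertices to $A$.

Fix $s>0$ and put $u=\vs+s$. If $\sigma_v\le u<\infty$, let
\[
\zeta_h=\beta\,\ind\big(\min(L_v,\tau_h)>u-\sigma_v\big)-g(u-\sigma_v),
\]
and let $\zeta_h=0$ otherwise. For $x\le1-Q/2$ consider
\[
M_v(x)=\ind(x_*<U_v\le x)\sum_{h\text{ at }v}\frac{\ind(U_h>x)}{1-x}\,\zeta_h .
\]
Its jump at $U_v$ has conditional mean $0$, and $\ind(U_h>x)/(1-x)$ is a martingale. So $M_v$ is a $(\mathcal G_x)$-martingale, bounded by $Cd_v$. These martingales have finite variation and no common jumps, so they are orthogonal. Therefore $\EE\sup_x|\sum_vM_v(x)|^2\le C\ell_2$.

Now take $x=Y(u)$. Since $g(u-\sigma_v)$ is a bounded monotone function of $U_v$, Lemma \ref{counts}(a) and integration by parts give
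\[
\frac{\beta A'(u)}{\ell(1-Y(u))}=\int_{x_*}^{Y(u)}g(u-\vs(x))\,df_n(x)+\Delta(s),\qquad\int_0^\infty e^{-s}|\Delta(s)|\,ds=O_P(\eta_n).
\]
The integral of the main term over $u\in[\vs,\vs+t]$ equals
\[
\int_0^tg(s)\big[f_n(Y(\vs+t-s))-f_n(x_*)\big]\,ds .
\]
Finally, $f_n(x_*)\le CH(x_*)/\ell+O_P(\eta_n)$ by Lemma \ref{counts}(a). Insert these estimates in \eqref{YA}.
\end{proof}

The next lemma says that, when growth is very fast, small errors hardly affect passage times. We extend $f$ and $f_n$ as constants to the right of $1$.

\begin{lemma}\label{det}
Let $\tilde f$ be $f$ or $f_n$. Let $0<\eps\le1/2$ and $0<2a<x_1<1$, and suppose that
\[
\tilde f'(x_1)\int_0^\eps g(s)e^{-s}\,ds\ge5 .
\]
Then there is a number $s_1$ with the following property. Every nondecreasing $Z:[0,\infty)\to[0,1]$ with $Z(\eps)\ge a$ and
\[
\Big|Z(t)-\int_0^tg(s)\tilde f(Z(t-s))\,ds\Big|\le ae^t\qquad(t\ge0)
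\]
first reaches $x_1/2$ at a time in $[s_1,s_1+2\eps]$.
\end{lemma}

\begin{proof}
The function $\tilde f$ is increasing on $[0,1]$, concave, and Lipschitz on $[a,\infty)$. Let $z$ solve $z(t)=ae^t+\int_0^tg(s)\tilde f(z(t-s))\,ds$, and let $s_1$ be the time at which $z$ reaches $x_1/2$. Gronwall's inequality gives $Z\le z$.

Put $\tilde z(t)=z(t)\ind(t\ge0)+ae^t$ on $[-\eps,s_1]$, and note that $\tilde z\le x_1$. By concavity, for $0\le t\le s_1$,
\[
\int_0^{t+\eps}g(s)\tilde f(\tilde z(t-s))\,ds\ge z(t)-ae^t+5ae^t=\tilde z(t)+3ae^t .
\]
The function $\tilde Z=Z(2\eps+\cdot)$ satisfies $\int_0^{t+\eps}g(s)\tilde f(\tilde Z(t-s))\,ds\le\tilde Z(t)+3ae^t$, because $e^{2\eps}<3$. Also $\tilde Z\ge a\ge\tilde z$ on $[-\eps,0)$. Gronwall's inequality gives $\tilde Z\ge\tilde z\ge z$ on $[0,s_1]$.
\end{proof}

We shall often use the following fact. If $m'\hat g(-a)<1$ and $z\ge0$ is bounded on $[0,\infty)$, then
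\begin{equation}\label{ren}
z(t)\le Be^{-at}+m'\!\int_0^tg(s)z(t-s)\,ds\ \text{ for all }t\quad\Longrightarrow\quad z(t)\le\frac{Be^{-at}}{1-m'\hat g(-a)} .
\end{equation}
To see this, take the supremum of $e^{at}z(t)$ over a bounded interval. Note also that $g(t)$ and $\int_t^\infty g$ are $O(e^{-at})$ for $0<a<\rho$, since $g$ is nonincreasing.

\begin{lemma}\label{lln}
Equation \eqref{curve} has a unique nondecreasing solution. It is Lipschitz, is strictly increasing where positive, and has limits $0$ and $1-Q$. For each $a<\rho$ we have $\theta(t)-Q=O(e^{-at})$ as $t\to\infty$. On $\M$, $Y(T'+\cdot)\to y$ locally uniformly in probability.
\end{lemma}

\begin{proof}
\emph{Properties.} As $g$ is bounded and monotone, convolution with $g$ maps $[0,1]$-valued functions to $\beta$-Lipschitz ones. The limits $y(\pm\infty)$ solve $x=\psi f(x)$, so they are $0$ and $1-Q$. If $y$ is constant on an interval, the equation forces it to be constant on an interval that extends a fixed distance further to the left. By iteration its value there is $0$. For the tail bound, apply \eqref{ren} to $\theta(t_0+\cdot)-Q$, with $m'=f'(y(t_0))$ and $t_0$ large.

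\emph{Uniqueness for $\EE[D^2]<\infty$.} We use \cite[Theorems 1.1 and 2.2]{ABM}. Let $T_i\in[0,1)$ be non-lattice random weights, the number of nonzero weights having mean in $(1,\infty)$. Consider the nonincreasing solutions of $S(x)=\EE\prod_iS(xT_i)$ with $S(0)=S(0+)=1$ that take some value in $(0,1)$. The cited results imply that these solutions differ only by a rescaling of $x$. Apply this to $S(x)=G(\theta(\log x))$ and the weights $e^{-X_i}$, $1\le i<\Dt$, where the $X_i$ are independent copies of $X_h$.

\emph{Uniqueness for $\EE[D^2]=\infty$.} Let $y,\tilde y$ be solutions, and put $d(x)=y^{-1}(x)-\tilde y^{-1}(x)$. Since $f'(0+)=\infty$, for each $\eps$ there is an $x_1<1-Q$ as in Lemma \ref{det}. That lemma applies to $Z=y(y^{-1}(a)+\cdot)$, because the error is
\[
\int_0^\infty g(t+s)f\big(y(y^{-1}(a)-s)\big)\,ds\le a .
\]
It applies to $\tilde y$ in the same way. Thus $|d(a)-d(x_1/2)|\le2\eps$ for all $a<x_1/2$, and $d$ has a finite limit at $0$. Translate $\tilde y$ so that this limit is $0$. For every $\eps>0$ we then have $y\le\tilde y(\eps+\cdot)$ on a half-line $(-\infty,t_0]$ with $y(t_0)>0$. Gronwall's inequality extends this to $\mathbb R$. By symmetry $y=\tilde y$, and the normalisation shows that no translation was needed.

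\emph{Existence and convergence.} For fixed small $\delta>0$, Lemma \ref{counts}(c) shows that $T'-\vs(\delta)$ is bounded w.h.p.\ on $\M$. Also $H(\delta)/\ell\to\delta+(1-\delta)f(\delta)$ in probability. Apply Lemma \ref{approx} with $x_*=\delta$, and let $\delta\to0$. For every $s$ this gives
\[
\sup_{t\le T'+s}\Big|Y(t)-\int_0^\infty g(r)f(Y(t-r))\,dr\Big|=o_P(1).
\]
The integral is $\beta$-Lipschitz in $t$. By the Arzel\`a--Ascoli theorem, $Y(T'+\cdot)$ has limit points, and each of them solves \eqref{curve}.
\end{proof}

\begin{remark}\label{emp}
The empirical distribution of $(d_v,U_v,U_h,L_v,\tau_h)$ over all half-edges converges in probability, since averages of bounded functions have variance $O(\eta_n^2)$. By Lemma \ref{lln}, on $\M$ we have $\sigma_v-T'=y^{-1}(U_v)+o_P(1)$, uniformly for $U_v$ in compact subsets of $(0,1-Q)$. Together with \eqref{basic}, this gives a law of large numbers for the state at time $T'+s$. For $r\le s$, the vertices infected in $T'+dr$ number asymptotically $\ell\,G(\theta(r))\,dy(r)$. Their half-edges with $U_h>Y(T'+s)$ number asymptotically $\ell\,\theta(s)\,df(y(r))$. In the limit, $L_v$ and $\tau_h$ are independent of these labels and infection times, and the infection times have no atoms.
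\end{remark}

\section{Heuristics}\label{sec:heur}

\emph{The initial phase.} After $j$ contacts, vertices of degree above $j$ have not been met, while those of degree above $\ell/j$ are already infected. For finite variance the growth rate is therefore about $\alpha_n(\min(j,\ell/j))$, which leads to \eqref{an}. For infinite variance, growth by a constant factor takes time $o(1)$. The epidemic then passes almost instantly from size $\sqrt n$, where the branching approximation ends, to size $\sqrt{\ell_2}$, where Lemma \ref{approx} becomes accurate.

\emph{The final phase.} Late infections occur in clusters, so the expected number of infectives does not determine the probability of extinction. We give each future contact a weight, namely the probability that its cluster outlasts a given time. The product of the complementary probabilities is nearly a martingale. It is not exactly one, because the supply of susceptibles is still shrinking. The accumulated effect of this excess supply is recorded by the two square brackets in \eqref{Lambda}.

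\section{Proof of Lemma \ref{initial}}\label{sec:init}

Call a quantity \emph{negligible} if it tends to $0$ in probability on $\M$ as $n\to\infty$ and then $K\to\infty$. It suffices to find numbers $a_{n,K}$, and variables $V_K$ determined by the ancestor and the first $K$ individuals born in $\Z$, such that
\begin{equation}\label{goal}
T'-a_{n,K}-V_K\quad\text{is negligible.}
\end{equation}
Indeed, a comparison of two values of $K$ shows that, on survival, $(V_K)$ is Cauchy in probability modulo additive constants. So $V_K-c_K\to V$ for suitable numbers $c_K$. We may take $a_n=a_{n,K}+c_K$ with $K\to\infty$ slowly. If $a_{n,K}$ does not depend on $K$, then $V_K$ itself converges.

\subsection{Finite variance}

Put $\eps_K=\sup_n\EE[\Dt_n\min(1,\Dt_n/K)]$, which tends to $0$. Let $K'=\lfloor\ell/K\rfloor$. For $K\le j\le K'$ put $x_j=\min(j,\ell/j)$ and $\alpha_j=\alpha_n(x_j)$. The $\alpha_j$ and $\alpha'$ lie in a fixed compact interval $\mathcal I\subset(0,\infty)$. The sequence $(\alpha_j)$ has total variation $O(\eps_K)$.

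For $a\in\mathcal I$ let $W_j(a)$ be the sum of $e^{-a\omega_h}$ over the unpaired half-edges of infected vertices at time $t_j$, and let
\[
R_j(a)=\frac1a\log\frac j{W_j(a)}=t_j-\frac1a\log\frac{e^{at_j}W_j(a)}j .
\]

\textbf{Step 1: a priori bounds.} Each of the first $K'$ contacts infects a given susceptible vertex $v$ with conditional probability in $[d_v/\ell,\,2d_v/\ell]$. The degrees of the infected vertices are therefore dominated by an i.i.d.\ sequence of bounded mean. By the maximal inequality for averages, with probability at least $1-C/B$ their sum at time $t_j$ is at most $Bj$ for all $j\le K'$.

We stop if this bound or the conclusion of Lemma \ref{takeoff} fails, and we allow constants to depend on $B$. Before stopping,
\begin{equation}\label{apriori}
e^{at_j}W_j(a)\asymp j,\qquad|\partial_aR_j(a)|\le C\qquad(a\in\mathcal I).
\end{equation}

\textbf{Step 2: $\log W_j$ hardly moves.} Write $W_j(\alpha_j)=(1+\Delta_j)W_{j-1}(\alpha_j)$. Then
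\[
\Delta_j=u_j\Big(\sum_{h\text{ new}}e^{-\alpha_jX_h}-1\Big)-\Delta_j^-,\qquad u_j=\frac{e^{-\alpha_jt_j}}{W_{j-1}(\alpha_j)}\le\frac Cj .
\]
The sum is over the unpaired half-edges of the vertex infected at $t_j$, if there is one. The term $\Delta_j^-\in[0,u_j]$ is the share of the target in $W_{j-1}(\alpha_j)$. Given $\F^+_{t_{j-1}}$, the factor $u_j$ is known and $\Delta_j^-$ has mean at most $2/\ell$.

Let $\Delta_j'$ be $\Delta_j$ with the sum omitted when the new vertex has degree above $j$. The probability that this changes any term is at most $2\sum_{j>K}\PP(\Dt_n>j)\le2\eps_K$. The conditional second moments of the $\Delta_j'$ have sum at most
\[
C\sum_{j>K}j^{-2}\big(1+\EE[\Dt_n^2;\Dt_n\le j]\big)\le C\eps_K .
\]
By the definition of $\alpha_j$, the conditional mean of $\Delta_j'$ is at most
\[
\frac C\ell+\frac C{j\ell}\sum_vd_v^2\Big[\ind(d_v\le\ell/j,\ \sigma_v<t_j)+\ind(d_v>\ell/j,\ \sigma_v\ge t_j)\Big]
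\]
in absolute value. On $\{t_j<\infty\}$, the events $\{\sigma_v<t_j\}$ and $\{\sigma_v\ge t_j\}$ have probabilities at most $Cjd_v/\ell$ and $e^{-(j-1)d_v/\ell}$ respectively. The expected sum of these bounds over $j\le K'$ is therefore at most
\[
\frac CK+\frac C\ell\sum_vd_v^2\big[\min(1,d_v/K)+\ind(d_v>K)\big]\le C\eps_K .
\]
Since $|\log(1+x)-x|\le x^2$ for $x\ge-1/2$, the sum $\sum_{K<j\le K'}\alpha_j^{-1}\log(1+\Delta_j)$ is negligible.

\textbf{Step 3: telescoping.} We have
\[
R_j(\alpha_j)-R_{j-1}(\alpha_j)=\frac1{\alpha_j}\Big(\log\frac j{j-1}-\log(1+\Delta_j)\Big).
\]
By \eqref{apriori}, the changes of rate cost $O(\eps_K)$ in total. Hence, up to negligible terms,
\[
R_{K'}(\alpha_{K'})-R_K(\alpha')=\sum_{K<j\le K'}\frac1{j\alpha_j}=2\int_K^{\sqrt\ell}\frac{dx}{x\,\alpha_n(x)} .
\]
For fixed $K$, the last expression differs from $a_n$ by a convergent sequence. By Lemma \ref{lln} and Remark \ref{emp}, $T'-R_{K'}(\alpha_{K'})$ converges in probability to a constant. So \eqref{goal} holds with $a_{n,K}=a_n$ and
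\[
V_K=c_K-\frac1{\alpha'}\log W_K(\alpha'),
\]
where $c_K$ is a constant and $W_K(\alpha')$ is computed in $\Z$.

In $\Z$, the sequence $W_K(\alpha')$ is Nerman's martingale. If $\EE[\Dt\log\Dt]<\infty$, its limit $W$ is positive a.s.\ on survival \cite{Ner}. Then $c_K$ converges, and $V=c-(\log W)/\alpha'$. \qed

\subsection{Infinite variance}

We prove \eqref{goal} with $V_K=t_K$. Fix small $\eps,\delta>0$. Mark each half-edge not at $v_0$ independently with probability $1/(\delta\sqrt n)$, and call a vertex marked if it has a marked half-edge. Let $x_*$ be the smallest $U_v$ of a marked vertex, and put $\vs=\vs(x_*)$.

List the half-edges not at $v_0$ in order of $U_v$. The position $N_*$ of the first marked one is geometric with mean $\delta\sqrt n$, up to an event of probability $o(1)$. We have
\begin{equation}\label{Hstar}
N_*\le H(x_*)\le N_*+2\max_vd_v=O_P(\sqrt{\ell_2}).
\end{equation}
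In particular $x_*\to0$ in probability, so $\vs<\infty$ w.h.p.\ on $\M$.

\textbf{Step 1: $\vs-t_K$ is concentrated.} Up to time $\vs$ there are at most $N_*+d_{v_0}$ contacts. Before $\vs$, the infected vertices have at most this many half-edges. So the usual coupling with the branching process $\Z_n$, built from the degree law $(p_k^{(n)})$, holds up to $\vs$ with a probability that tends to $1$ as $n\to\infty$ and then $\delta\to0$. We work in $\Z_n$.

Let $w_n(t)$ be the probability that an individual born at time $0$ is marked, or has a marked descendant born by time $t$. This function is continuous on $[0,\infty)$, with $w_n(0)\to0$ and $\liminf w_n(\infty)>0$. For large $B$, $K$ and $n$, choose $b$ with $w_n(b)=1/(BK)$.

Since $F(\eps)\EE[\Dt-1]=\infty$, the first $K$ individuals have at least $(B^2+1)K$ half-edges with $X_h\le\eps$, with probability tending to $1$ as $n\to\infty$ and then $K\to\infty$. In that case at least $B^2K$ independent subtrees start in $(t_K,t_K+\eps]$. The conditional probability that $\vs>t_K+b+\eps$ is then at most $(1-w_n(b))^{B^2K}\le e^{-B}$.

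For the other direction, condition on the history up to $t_K$, and on the degrees and infectious periods of the individuals born so far. W.h.p.\ none of them is marked. Their clocks that are still running restart at $t_K$, and their remaining infectious periods are at most the full ones. So each of them is no more likely to produce a mark by time $t_K+b$, through its future children, than an individual born at $t_K$ with the same degree and infectious period. Taking expectations gives
\[
\PP(\vs\le t_K+b,\ t_K<\infty)\le(K+\ell/n)\,w_n(b)+o(1)\le2/B+o(1).
\]
Thus $\vs-t_K\in[b,b+\eps]$ on $\M$, outside an event of arbitrarily small probability.

\textbf{Step 2: $Y(\vs+4\eps)/\eta_n\to\infty$ in probability on $\M$.} Let $x=o_P(1)$ be a level that is independent of all $L_v$ and $\tau_h$, with $H(x)\to\infty$ in probability. We claim that, on $\M$,
\begin{equation}\label{grow}
H(x)/\ell=O_P\big(Y(\vs(x)+\eps)\big).
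\end{equation}
Let $0<\lambda\le\eps$. By Markov's inequality, with probability at least $1-2\PP(L\le\lambda)$ the vertices with $L_v>\lambda$ account for at least half of $H(x)$. A fraction $1-e^{-\beta\lambda}+o_P(1)$ of their half-edges have $X_h\le\lambda$, and all of these are paired by time $\vs(x)+\eps$. By \eqref{expo}, $Y(t)\ge J(t)/(2\ell)$ w.h.p.\ once $J(t)\to\infty$. Since $\PP(L=0)=0$, the claim follows.

We also need two estimates for $H$. First, truncation of the degrees and Chebyshev's inequality give
\begin{equation}\label{H1}
H(x)/(\ell x)\to\infty\ \text{ in probability, for deterministic $x\to0$ with $\ell x\to\infty$}.
\end{equation}
Second, for $B\ge1$,
\begin{equation}\label{H2}
\PP\big(H(B/\sqrt\ell)<\sqrt{\ell_2}/3\big)\le2e^{-B}+o(1).
\end{equation}
To prove \eqref{H2}, suppose first that the vertices with $d_v>\sqrt\ell$ account for at least half of $\ell_2$. Their total degree is then at least $\sqrt{\ell_2/2}$, and each has $U_v>B/\sqrt\ell$ with probability at most $e^{-B}$. Markov's inequality applies. Otherwise, consider the contribution of the vertices with $d_v\le\sqrt\ell$ to $H(1/\sqrt\ell)$. It has mean at least $c\ell_2/\sqrt\ell$ and variance at most $\ell_2$. Since $\ell_2/\ell\to\infty$, Chebyshev's inequality applies.

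Now use \eqref{grow} four times. Each of the following conclusions holds with probability as close to $1$ as we wish, when $c$ is small enough.
\begin{enumerate}
\item With $x=x_*$ and \eqref{Hstar}, we get $Y(\vs+\eps)\ge c/\sqrt\ell$.
\item With $x=c/\sqrt\ell$ and \eqref{H1}, we get $Y(\vs+2\eps)\ge B/\sqrt\ell$ for any fixed $B$.
\item With $x=B/\sqrt\ell$ and \eqref{H2}, we get $Y(\vs+3\eps)\ge c\eta_n$.
\item With $x=c\eta_n$ and \eqref{H1}, we get $Y(\vs+4\eps)\ge B\eta_n$ for any fixed $B$.
\end{enumerate}

\textbf{Step 3: $T'-\vs$ is concentrated.} Choose $x_1<1-Q$ so small that Lemma \ref{det} applies to $f_n$ for large $n$, with $4\eps$ in place of $\eps$. Take $a=B\eta_n$ with $B$ large. By Lemma \ref{approx}, \eqref{Hstar} and Step 2, the function $Z=Y(\vs+\cdot)$ satisfies the hypotheses with probability close to $1$. Then $\vs(x_1/2)-\vs$ lies in a deterministic interval of length $8\eps$. By Lemma \ref{lln}, $T'-\vs(x_1/2)$ converges in probability to a constant. Since $\eps$ is arbitrary, Steps 1 and 3 give \eqref{goal}. \qed

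\section{The final stage of the epidemic}\label{sec:final}

\subsection{The subcritical branching process}

Put $\bar\varphi_n(t)=\varphi_n(t;\infty)$, which is an upper bound for every $\varphi_n(t;l)$. For $t\ge0$,
\begin{equation}\label{phi}
\varphi_n(t)=\int_0^tg(s)\xi_n(t-s)\,ds+\kappa_ng(t)/\beta .
\end{equation}

\begin{lemma}\label{bp}
The following hold for $t\ge0$, uniformly in large $n$.
\begin{enumerate}
\item[(a)] We have $\iota\Lb+\varphi_n\le C\xi_n$ and
\begin{equation}\label{lin}
\xi_n=\iota\kappa_n\Lb+m_n\varphi_n-E_n,\qquad0\le E_n\le C\bar\varphi_n\xi_n .
\end{equation}
Both $\xi_n(t)$ and $\bar\varphi_n(t)$ tend to $0$ as $t\to\infty$.
\item[(b)] For each $a>\rho$ there is a $C$ such that $\xi_n(t-r)\le Ce^{ar}\xi_n(t)$ for all $r\ge0$.
\item[(c)] $\Lambda_n(t)\asymp\xi_n(t)$, and $\Lambda_n(t+x)/\Lambda_n(t)\to1$ as $x\to0$, uniformly in $t$.
\end{enumerate}
\end{lemma}

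\begin{proof}
(a) The first bound is immediate from \eqref{xi}. For $b,z\in[0,1]$ and integers $k\ge0$,
\begin{equation}\label{bonf}
(b+kz)(1-kz)\le1-(1-b)(1-z)^k\le b+kz .
\end{equation}
The sum $\sum_kk^2\pi_k$ is bounded because $Q<1$, so \eqref{lin} follows. Fix $m'>m$ with $m'\psi<1$. Then $\xi_n\le\iota\Lb+Cg+m'g*\xi_n$, and iteration gives the uniform convergence to $0$.

(b) Choose $m''<m$ and $s_2<\infty$ with $m''\int_0^{s_2}e^{as}g(s)\,ds>1$. By (a), there is a $t_0\ge s_2$ such that
\[
\xi_n(t)\ge m''\int_0^{s_2}g(s)\xi_n(t-s)\,ds\qquad(t\ge t_0).
\]
Fix $t'\ge t_0$. By monotonicity, $\xi_n(t)\ge\xi_n(t')e^{-a(t-t'+s_2)}$ on $[t'-s_2,t']$. Gronwall's inequality extends this to all $t\ge t'$. Smaller values of $t'$ are covered because $\xi_n(t_0)$ is bounded away from $0$.

(c) Both brackets in \eqref{Lambda} are positive, and are $O(\theta(r)-Q)$ as $r\to\infty$. Restricting the integral to $r\in[0,1]$ gives $\Lambda_n\ge c\xi_n$. By (a) and (b), $\iota\Lb(t-r)$ and $\varphi_n(t-r)$ are at most $C(1+e^{1.1\rho r})\xi_n(t)$ for all $r\in\mathbb R$. By Lemma \ref{lln}, each bracket times $y'(r)$ is integrable against the weight $1+e^{1.1\rho r}$. This gives $\Lambda_n\le C\xi_n$. Continuity of translations in the weighted $L^1$ space gives the last claim.
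\end{proof}

\subsection{Proof of Lemma \ref{final}}\label{sec:finalproof}

The second assertion follows from Lemma \ref{bp}(c) and $n\Lambda_n(0)\to\infty$. By monotonicity, it suffices to prove the first along sequences $t$ for which $n\Lambda_n(t)$ is a positive constant. Steps 1--5 apply to any deterministic sequence $t\to\infty$, and they do not use the assumption $\eta_n\log n\to0$.

We condition on $\{T'<\infty\}$. Fix a small $\eps>0$ and a large $s$. Put $\vs=T'+s$ and $u=t-s$.

\textbf{Step 1: the supply of susceptibles.} Let $\pi'_k(r)$ be the number of half-edges at susceptible vertices of degree $k$, divided by $N-1$, just before time $\vs+r$. Uniformly in $r>0$,
\begin{equation}\label{env}
\sum_kk\,|\pi'_k(r)-\pi_k|\le C\,\big|1-Y((\vs+r)-)-Q_n\big|+O_P(n^{-1/3}).
\end{equation}
Indeed, w.h.p.\ $Y$ stays in a compact subset of $(0,1)$ after $T'$, and no vertex of degree above $\log^2n$ is then susceptible. For each smaller $k$, apply the Dvoretzky--Kiefer--Wolfowitz inequality to the $U_v$ with $d_v=k$, and use Lemma \ref{counts}(b).

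Fix $0<\gamma<\min(\beta,\rho)$, and $m'>m$ with $m'\hat g(-\gamma)<1$. If $s$ is large, then w.h.p.\ $\sum_k(k-1)\pi'_k(r)\le m'$ for all $r>0$. As long as this holds, the process
\[
\sum_he^{\gamma(\omega_h-\vs)}+\big(1-m'\hat g(-\gamma)\big)\sum_{\vs<t_j\le\vs+r}e^{\gamma(t_j-\vs)}
\]
is a supermartingale along the contact times. Here the first sum is over the unpaired half-edges of infected vertices with $\omega_h<\infty$. Given $\F_\vs$, the initial value has mean at most $CA(\vs)$. By Remark \ref{emp}, $A(\vs)/n$ converges to a constant that tends to $0$ as $s\to\infty$. So, for all large $s$, with probability at least $1-\eps$,
\[
\sum_{t_j>\vs}e^{\gamma(t_j-\vs)}\le\eps n .
\]
In that case at most $\eps ne^{-\gamma r}$ contacts occur from time $\vs+r$ on.

Let $\B$ be the event that one of the following conditions fails.
\begin{itemize}
\item There are at most $\eps n$ contacts after $\vs$, and none after $\vs+\gamma^{-1}\log n$.
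\item $N\ge Q^2\ell/4$ throughout.
\item $\sum_kk|\pi'_k(r)-\pi_k|\le C\eps e^{-\gamma r}+B(\eta_n+n^{-1/3})$ for all $r>0$.
\end{itemize}
By Lemma \ref{counts}(b), \eqref{size} and \eqref{env}, we have $\PP(\B)\le2\eps$ for a suitable $B=B(\eps)$ and large $n$. In Steps 1--3 the constants $C$ depend on neither $\eps$ nor $s$.

\textbf{Step 2: two test functions.} Let $q:[0,u]\to[0,\infty)$. Define $\Phi_k[q](r)$ as the $k$th expectation in \eqref{xi} at time $u-r$, with $\xi_n(u-r-\cdot)$ replaced by $q(r+\cdot)$ and with $1-\varphi_n$ replaced by its positive part. Put $\Phi=\sum_k\pi_k\Phi_k$. Then $q_0(r)=\xi_n(u-r)$ satisfies $\Phi[q_0]=q_0$.

We have $\Phi_k\le k\Phi_2$ and $\Phi\ge c\Phi_2$. Hence, at contact times $\vs+r$ and while the conditions of Step 1 hold,
\[
\Big|\sum_k\pi'_k(r)\Phi_k[q](r)-\Phi[q](r)\Big|\le\delta(r)\,\Phi[q](r),
\]
where
\[
\delta(r)=C\big(\eps e^{-\gamma r}+B(\eta_n+n^{-1/3})\big)\ind(r\le\gamma^{-1}\log n)\le\tfrac12 .
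\]

The map $\Phi$ is increasing and concave. So $\Phi[wq_0]\le wq_0$ for $w\ge1$, and the reverse inequality holds for $0\le w\le1$. By Lemma \ref{bp}(b), there is a constant $s_0>0$ such that
\[
m_n\beta\int_r^{\min(r+s_0,u)}q_0(x)\,dx\le q_0(r)/2 .
\]
Consequently, changing $q$ by at most $bq_0$ on $[r,r+s_0]$ changes $\Phi[q](r)$ by at most $bq_0(r)/2$.

For $r\in[is_0,(i+1)s_0)$ define
\[
q^+(r)=\min(1,w_iq_0(r)),\qquad q^-(r)=q_0(r)/w_i,\qquad w_i=\prod_{j\ge i}\big(1+4\delta(js_0)\big).
\]
Comparison with $w_{i+1}q_0$ and with $q_0/w_{i+1}$ gives, on this interval,
\[
\Phi[q^+]\le\tfrac12(w_i+w_{i+1})\,q_0,\qquad\Phi[q^-]\ge\tfrac12(w_i^{-1}+w_{i+1}^{-1})\,q_0 .
\]
For $0\le\delta\le1/2$ we have $(1+\delta)(1+2\delta)\le1+4\delta$ and $(1-\delta)(1+2\delta)\ge1$. Also $\sum_k\pi'_k\Phi_k\le1$. At the contact times just considered, it follows that
\begin{equation}\label{supsub}
\sum_k\pi'_k\Phi_k[q^+]\le q^+,\qquad\sum_k\pi'_k\Phi_k[q^-]\ge q^- .
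\end{equation}
Moreover,
\begin{equation}\label{w0}
\log w_0\le C\eps+CB(\eta_n+n^{-1/3})\log n .
\end{equation}

\textbf{Step 3: a product martingale.} Give an unpaired half-edge $h$ of an infected vertex $v$ the weight
\[
z_h^\pm=\begin{cases}q^\pm(\omega_h-\vs)&\text{if }\omega_h\le\vs+u,\\ \kappa_n&\text{if }\sigma_v+\min(L_v,\tau_h)>\vs+u,\\0&\text{otherwise.}\end{cases}
\]
For $0\le r\le u$ let
\[
M^\pm(r)=\prod_v\big(1-\iota\ind(\sigma_v+L_v>\vs+u)\big)\prod_h(1-z_h^\pm).
\]
The products are over the vertices infected by time $\vs+r$ and over their half-edges that are unpaired at that time. These processes are adapted to $\F^+$ and change only at contacts.

Consider a contact at time $\vs+r$. Let $M'$ be the product without the factor of the firing half-edge, and let $M'_h$ omit the factor of $h$ as well. The conditional mean of the increment is
\[
M'\Big(q^\pm(r)-\sum_k\pi'_k(r)\Phi_k[q^\pm](r)\Big)+\frac1{N-1}\sum_hz_h^\pm M'_h .
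\]
The last term accounts for targets at vertices that are already infected. The sum in it lies in $[0,1]$, because it is at most the probability that exactly one of a family of independent events occurs.

Stop just before any contact that would violate the conditions of Step 1. By \eqref{supsub}, $M^+$ is then a submartingale. The conditional mean increments of $M^-$ have sum at most $C\eps$.

For $T=T^*$ we have $M^\pm(u)=\ind(T\le\vs+u)$. For $T=T^\dagger$ we have $M^\pm(u)=(1-\kappa_n)^A$, where $A=A(\vs+u)$. Now $T^\dagger\le\vs+u$ exactly when none of these $A$ half-edges is matched to a susceptible vertex. Given $\F^+_{\vs+u}$, the remaining matching is uniform. This event therefore has conditional probability $(1-\sum_k\pi'_k(u))^A+o(1)$, uniformly in $A$; treat $A\le\log^2n$ and $A>\log^2n$ separately. Since $\kappa>0$, this differs from $M^\pm(u)$ by at most $C\eps+o(1)$ while the conditions of Step 1 hold.

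In both cases, optional stopping gives
\begin{equation}\label{sandwich}
\begin{split}
\PP(T>T'+t,\ \B^c\mid\F_\vs)&\le1-\EE[M^+(0)\mid\F_\vs]+C\eps+o(1),\\
\PP(T\le T'+t,\ \B^c\mid\F_\vs)&\le\EE[M^-(0)\mid\F_\vs]+C\eps+o(1).
\end{split}
\end{equation}

\textbf{Step 4: the initial value.} Consider a vertex $v$ that is infectious at time $\vs$. Let $a_v=\vs-\sigma_v$ be its age and $k_v$ its number of unpaired half-edges. Given $\F_\vs$, the remaining infectious periods and clocks of such vertices are independent. Put
\[
\chi_v=\EE\Big[1-\big(1-\iota\ind(L>a+u)\big)\big(1-\varphi_n(u;L-a)\big)^{k}\ \Big|\ L>a\Big]_{a=a_v,\,k=k_v}.
\]
By concavity,
\begin{equation}\label{prod}
\EE[M^+(0)\mid\F_\vs]\ge\prod_v(1-w_0\chi_v)_+,\qquad\EE[M^-(0)\mid\F_\vs]\le\prod_v(1-\chi_v/w_0).
\end{equation}
By \eqref{bonf}, we have $(1-k_v\bar\varphi_n(u))\chi'_v\le\chi_v\le\chi'_v$, where
\[
\chi'_v=\frac{\iota\Lb(a_v+u)+k_v\Psi(a_v)}{\Lb(a_v)},\qquad\Psi(a)=\EE[\varphi_n(u;L-a);L>a].
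\]

Call $v$ \emph{exceptional} if $d_v>d$ or $U_v\le1/d$. Since $\varphi_n(u;l)$ increases with $l$,
\[
\chi'_v\le\EE\big[\iota\ind(L_v>u)+d_v\varphi_n(u;L_v)\mid\F_\vs\big].
\]
The labels are independent of the $L_v$. So the exceptional vertices contribute at most $\eps_d\,n\xi_n(u)$ to $\EE\sum_v\chi'_v$ for large $n$, where $\eps_d\to0$ as $d\to\infty$.

The other vertices have bounded degree and, w.h.p., bounded age. For them $\chi'_v\le C_{d,s}\,\xi_n(u)$. If $L$ is unbounded, this holds because $\Lb(a_v)$ is bounded away from $0$. If $L\le l_0$ a.s., it holds because $\varphi_n(u;l_0)\le C\xi_n(u)$, by Lemma \ref{bp}(b).

The functions $\iota\Lb(a+u)/\xi_n(u)$ and $\Psi(a)/\xi_n(u)$ are bounded and monotone in $a$. By Helly's theorem, every subsequence has a further subsequence along which they converge, with limits that are continuous outside a countable set. The limiting age distribution has no atoms. So Remark \ref{emp} applies, although these functions depend on $n$. Letting $d\to\infty$, and using $\xi_n(u)\le C_s\xi_n(t)$, we obtain
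\begin{equation}\label{sumchi}
\sum_v\chi_v=\ell\,\Lambda_{n,s}+o_P(n\xi_n(t)),
\end{equation}
where
\[
\Lambda_{n,s}=\iota\int_{-\infty}^s\Lb(t-r)G(\theta(r))\,dy(r)+\theta(s)\int_{-\infty}^se^{-\beta(s-r)}\Psi(s-r)\,df(y(r)).
\]
The same decomposition shows that $\max_v\chi_v=o_P(1)$ if $n\xi_n(t)$ is bounded.

\textbf{Step 5: letting $s\to\infty$.} A change of variables in \eqref{phi} gives
\[
e^{-\beta a}\Psi(a)=\varphi_n(u+a)-\int_0^ag(x)\,\xi_n(u+a-x)\,dx .
\]
By \eqref{curve}, $y'(r)=\int_{-\infty}^rg(r-r')\,df(y(r'))$ for almost every $r$. The second integral in $\Lambda_{n,s}$ therefore equals
\[
\int_{-\infty}^s\big[\varphi_n(t-r)G'(\theta(r))-\xi_n(t-r)\big]\,dy(r).
\]
Substitute \eqref{lin} for $\xi_n$. Up to an error $o(\xi_n(t))$, we find that $\Lambda_{n,s}$ equals
\[
\int_{-\infty}^s\Big\{\iota\Lb(t-r)\big[G(\theta(r))-\kappa\theta(s)\big]+\theta(s)\varphi_n(t-r)\big[G'(\theta(r))-m\big]\Big\}\,dy(r).
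\]
Compare this with \eqref{Lambda}, recalling that $\kappa Q=G(Q)$. Use Lemma \ref{bp}(b) with $a=1.1\rho$ and Lemma \ref{lln} with $a=0.9\rho$. Replacing $\theta(s)$ by $Q$ and extending the integral to $\mathbb R$ each cost at most $Ce^{-0.7\rho s}\xi_n(t)$. Hence, if $s$ is large enough,
\begin{equation}\label{ratio}
\limsup_n\Big|\frac{\ell\,\Lambda_{n,s}}{n\Lambda_n(t)}-1\Big|\le\eps .
\end{equation}

Now suppose that $\eta_n\log n\to0$ and that $n\Lambda_n(t)$ is constant. By \eqref{w0}--\eqref{ratio} and $\PP(\B)\le2\eps$,
\[
\limsup_n\EE\big|\PP(T\le T'+t\mid\F_\vs)-e^{-n\Lambda_n(t)}\big|\le C\eps .
\]
Condition on $\F_{T'}$ and let $\eps\to0$. \qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{final}, uniformly in $t$,
\[
\PP(T\le t\mid\M)=\EE\big[e^{-n\Lambda_n(t-T')}\mid\M\big]+o(1).
\]
By Lemma \ref{initial} and the equicontinuity in Lemma \ref{final}, we may replace $T'$ by $a_n+V$.
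\end{proof}

\begin{proof}[Proof of Corollary \ref{first}]
Lemma 2.3 of \cite{LST}, which assumes only (A1)--(A3), states that $T'/\log n\to1/\alpha'$ in probability given $\M$. By \eqref{ren} and Lemma \ref{bp}, $\xi_n(t)=e^{-(\rho+o(1))t}$ as $n,t\to\infty$. By \eqref{w0}, $w_0=n^{o(1)}$. For $t=(1\pm\delta)\rho^{-1}\log n$, equations \eqref{sumchi} and \eqref{ratio} give $\sum_v\chi_v=n^{\mp\delta+o_P(1)}$. Now apply \eqref{sandwich} and \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laws}]
(i) Let $\iota=0$ and $z(r)=\xi_n(t+r)$. Since $g(s+r)\le e^{-\beta r}g(s)$, equations \eqref{phi} and \eqref{lin} give
\[
z(r)\le m_ne^{-\beta r}\varphi_n(t)+m_n\int_0^rg(s)z(r-s)\,ds .
\]
By \eqref{ren}, $\xi_n(t+r)\le Ce^{-\gamma r}\xi_n(t)$. The same bound holds for $\Lambda_n$, and tightness follows from Theorem \ref{main}.

(ii) For large $n$, the function $\nu_n(s)=m_ne^{\rho_ns}g(s)$ is a probability density. These densities have uniformly exponential tails $\bar\nu_n(s)=\int_s^\infty\nu_n$, and they converge in $L^1$ to a density $\nu$. Put $q_n(t)=e^{\rho_nt}\xi_n(t)$. Then
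\begin{equation}\label{renewal}
q_n=z_n+\nu_n*q_n,\qquad z_n(t)=e^{\rho_nt}\big[\iota\kappa_n\Lb(t)+m_n\kappa_ng(t)/\beta-E_n(t)\big].
\end{equation}
Integration gives
\begin{equation}\label{conserve}
I_n(t):=\int_0^tq_n(t-s)\bar\nu_n(s)\,ds=\int_0^tz_n(s)\,ds .
\end{equation}

Since $\xi_n$ is monotone, $q_n(t)\le CI_n(t)$ for $t\ge1$. The positive terms of $z_n$ have a common integrable bound that tends to $0$. So $I_n$ and $q_n$ are uniformly bounded. By \eqref{ren}, $\xi_n$ and hence $\bar\varphi_n$ are at most $Ce^{-ct}$. Thus, for $t\ge1$,
\[
e^{\rho_nt}E_n(t)\le Ce^{-ct}I_n(t),\qquad\text{and so}\qquad I_n'(t)\ge-Ce^{-ct}I_n(t).
\]
In particular $I_n$ is bounded away from $0$ on $[1,\infty)$. The functions $z_n$ converge pointwise, by Gronwall's inequality applied to \eqref{xi}. It follows that $I_n(t)\to I$ as $n,t\to\infty$, for some $I\in(0,\infty)$.

By \eqref{renewal}, the translates $q_n(t+\cdot)$ have locally uniform limit points as $n,t\to\infty$. Each is a bounded continuous solution of $q=\nu*q$ on $\mathbb R$. Such solutions are constant by the Choquet--Deny theorem \cite[Chapter XI]{Fel}. By \eqref{conserve}, the constant is $I/\int_0^\infty s\nu(s)\,ds$.

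So $e^{\rho_nt}\xi_n(t)$ has a positive limit. By \eqref{lin}, so does $e^{\rho_nt}\varphi_n(t)$. By dominated convergence in \eqref{Lambda}, so does $e^{\rho_nt}\Lambda_n(t)$. Hence $n\Lambda_n(\rho_n^{-1}\log n+x)\to ce^{-\rho x}$ for every $x$, and Theorem \ref{main} gives the result.

(iii) Fix $a\in(\lambda,\rho)$, and $m'>m$ with $m'\hat g(-a)<1$. The hypothesis implies that $\Lb(t-r)\le Ce^{ar}\Lb(t)$ for $t,r\ge0$. Iterating $\xi_n\le C\Lb+m'g*\xi_n$ gives $\xi_n\le C\Lb$. Divide \eqref{lin} by $\Lb(t)$ and apply Fatou's lemma to the upper and lower limits. As $n,t\to\infty$, this yields
\[
\frac{\xi_n(t)}{\Lb(t)}\to\frac{\kappa}{1-m\hat g(-\lambda)} .
\]
Then $\varphi_n/\Lb$ also converges, and by dominated convergence $\Lambda_n/\Lb$ has a positive limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The initial phase.} By \eqref{fast}, $\alpha'_n=\alpha'+o(1/\log n)$. Since $\max_vd_v<\sqrt n$ for large $n$,
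\[
a_n-\frac{\log n}{\alpha'_n}=-\frac{2\log x_0}{\alpha'_n}+2\int_{x_0}^\infty\Big(\frac1{\alpha_n(x)}-\frac1{\alpha'_n}\Big)\frac{dx}x .
\]
The expression in parentheses converges pointwise and is of exact order $\EE[\Dt_n;\Dt_n>x]$. If $\EE[D^2\log D]=\infty$, Fatou's lemma gives $a_n-(\log n)/\alpha'\to+\infty$. Otherwise \eqref{fast} and $\max_vd_v<\sqrt n$ make $\Dt_n\log\Dt_n$ uniformly integrable, and the difference converges.

\emph{The final phase.} By \eqref{fast}, replacing $\pi_k$ by $\PP(\Dt=k)Q^{k-2}$ adds only $o(1/\log n)$ to \eqref{env}. So Lemma \ref{final} holds with the functions $\xi$ and $\Lambda$ defined from the limiting degree law. Put $q(t)=e^{\rho t}\xi(t)$.

Suppose that $\EE[e^{\rho L}]<\infty$ in case (i), or that the two stated conditions hold in case (ii). Then $\nu$ is a probability density with finite mean. The positive terms of $z$ in \eqref{renewal} are integrable and tend to $0$. Since nothing now depends on $n$, this is all that the proof of Theorem \ref{laws}(ii) requires. Thus $T-T'-\rho^{-1}\log n$ converges in distribution to $\Gamma/\rho+c$, and is asymptotically independent of $T'$.

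Next let $\iota=1$, and suppose that $q$ is bounded. Then $\Lb(t)=O(e^{-\rho t})$, so $\nu$ is a probability density with finite mean. Also $e^{\rho t}E(t)$ is integrable. Now \eqref{conserve} gives $\int_0^\infty e^{\rho t}\Lb(t)\,dt<\infty$. Consequently, if $\EE[e^{\rho L}]=\infty$, there are times $s_i\to\infty$ with $q(s_i)\to\infty$. Along $n=\lfloor e^{\rho s_i}\rfloor$, Lemma \ref{bp} gives $n\Lambda(\rho^{-1}\log n+x)\to\infty$ for every $x$. Along this subsequence, $T^*-T'-\rho^{-1}\log n\to+\infty$ in probability. The two possible failures in (i) both increase $T^*-c_n$, so they cannot cancel. This proves (i).

Finally let $\iota=0$, and suppose that one of the conditions in (ii) fails. By monotone convergence $m\hat g(-\rho)\le1$, so $\nu$ is defective or has infinite mean. We have $q\le C\nu+\nu*q$, and $\nu$ is directly Riemann integrable because $g$ is monotone. The renewal theorem \cite[Chapter XI]{Fel} gives $q(t)\to0$. Hence $T^\dagger-T'-\rho^{-1}\log n\to-\infty$ in probability.
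\end{proof}

\subsection{Proofs for the examples}\label{sec:exproof}

\emph{Example \ref{markov}.} The cases $m>1$ and $m<1$ are parts (ii) and (iii) of Theorem \ref{laws}. If $m=1$ and \eqref{fast} holds, we may again use the limiting degree law. Then $\rho=\mu$ and $\nu(s)=\beta e^{-\beta s}$. Equation \eqref{renewal} gives $q(t)=z(t)+\beta\int_0^tz$, and $z(t)\to\kappa$. So $\xi(t)\sim\kappa\beta te^{-\mu t}$ and $\Lambda(t)\sim cte^{-\mu t}$, which gives the stated centring.

\emph{Example \ref{hub1}.} Let the hub have degree $d$ and infectious period $l\in\{1,2\}$. Given $\M$, each value of $l$ has probability $1/2+o(1)$. Apply Lemma \ref{counts}(a) to the other vertices, and count the half-edges of the hub separately. On $\M$ this gives
\[
Y(\infty)=\psi f_n(Y(\infty))+(1-e^{-\beta l}-\psi)\,d/\ell+O_P(n^{-1/3}).
\]
So $1-Y(\infty)=Q_{n,l}+O_P(n^{-1/3})$, for deterministic $Q_{n,l}\to Q$ with $|Q_{n,1}-Q_{n,2}|\asymp(\log n)^{-1/2}$.

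For each $l$, run Section \ref{sec:finalproof} with $Q_{n,l}$ in place of $Q_n$, and with $\eta_n$ omitted from the definition of $\B$. The inequalities \eqref{sandwich} hold whatever the probability of $\B$. The event that $\B$ occurs and the hub has period $l$ has probability at most $2\eps$. Use the asymptotics of $\xi_n$ from the proof of Theorem \ref{laws}(ii). When the hub has period $l$, we get
\[
T-T'=(\log n)/\rho_{n,l}+O_P(1),\qquad\text{where }G_n'(Q_{n,l})\,\hat g(-\rho_{n,l})=1 .
\]
Since $G''(Q)>0$, the two centrings differ by order $\sqrt{\log n}$. On the other hand, $T'-a_n$ is tight by Lemma \ref{initial}. So no deterministic centring makes $T$ tight.

\emph{Example \ref{hub2}.} Here Lemma \ref{final} applies and $L$ is bounded, so $T-T'-(\log n)/\rho_n$ is tight. Let $d$ be the degree of the hub.

Suppose that the hub has infectious period $0$. Then a contact adds $O(\log\log n)$ to $A$ in conditional mean. Contacts occur at rate $\beta A$, so Gronwall's and Markov's inequalities give $T'\ge c\log n/\log\log n$ w.h.p.

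Suppose instead that its period is $1$. By Lemma \ref{takeoff}, while $K\le J\le\delta\ell$ the count $J$ grows by a factor of at least $1+c/2$ within time $\lambda$. The hub is infected after $O_P(\ell/d)$ contacts, and one time unit later $J\ge cd$ w.h.p. Together with Lemma \ref{counts}(c), this gives $T'=O_P(\log(\ell/d))=O_P(\sqrt{\log n})$ on $\M$.

Given $\M$, both cases have probability $1/2+o(1)$. So again no deterministic centring makes $T$ tight.

\end{document}
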